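\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\frL}{{\mathfrak L}}
\newcommand{\Str}{\Lambda_{\mathrm s}}
\newcommand{\Dbl}{\Lambda_{\mathrm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Zeros of para-orthogonal polynomials and the support of the measure:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

We give a short proof of the theorem of Cantero, Moral and Vel\'azquez on the strong and
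double limit points of the zeros of para-orthogonal polynomials, which settled a conjecture
of L.~Golinskii. The proof applies to every probability measure on the unit circle with
infinite support and to every sequence of para-orthogonal polynomials. From the theory of
orthogonal polynomials it takes only the Szeg\H o recurrence.

The main step is the subtraction of two orthogonality relations. It yields an inequality,
with the best constant, between the zeros of two consecutive polynomials.

\end{abstract}

\noindent{\it Mathematics Subject Classification}: 42C05.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{CMV}, Cantero, Moral and Vel\'azquez showed how to recover the support of a measure
on $\T:=\{z\in\C:|z|=1\}$ from the zeros of its para-orthogonal polynomials. Our purpose is
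to give a simpler proof of their result. We first fix the notation needed to describe it.

Let $\mu$ be a probability measure on $\T$ whose support is infinite. We write
$(f,g):=\int f\overline g\,d\mu$ and $\|\cdot\|$ for the inner product and the norm of
$L^2_\mu$. The distance from a point to a set is $d(\cdot,\cdot)$, and
$\delta(z):=d(z,\supp\mu)$. The orthonormal polynomials are $\varphi_0=1$ and
$\varphi_n(z)=\kappa_n(z^n+\cdots+a_n)$, $\kappa_n>0$, where the Schur parameters satisfy
$|a_n|<1$. Put $\rho_n:=\sqrt{1-|a_n|^2}$, and $p^*(z):=z^n\overline{p(1/\overline z)}$ for
$p$ of degree $n$, so that $|p^*|=|p|$ on $\T$. The Szeg\H o recurrence
\cite[Section 11.4]{Sz} and its reversed form read
\begin{equation} \label{RR}
\rho_n\varphi_n=z\varphi_{n-1}+a_n\varphi_{n-1}^*, \qquad
\rho_n\varphi_n^*=\overline a_nz\varphi_{n-1}+\varphi_{n-1}^*, \qquad n\geq1.
\end{equation}

An arbitrary sequence $(u_n)_{n\geq1}$ in $\T$ defines para-orthogonal polynomials
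\cite{JNT} and their sets of zeros,
\[
p_n:=z\varphi_{n-1}+u_n\varphi_{n-1}^*, \qquad \Sigma_n:=\{z\in\C:p_n(z)=0\},
\qquad n\geq1,
\]
as well as the points
\begin{equation} \label{W}
w_n:=\frac{u_{n+1}}{u_n}\,\frac{1-\overline a_nu_n}{1-a_n\overline u_n}\in\T.
\end{equation}
Golinskii \cite{Go} conjectured that the strong limit points of $(\Sigma_n)_{n\geq1}$ form
exactly $\supp\mu$ when all the $p_n$ vanish at a fixed point of $\supp\mu$. Theorems 4.17
and 4.18 and Corollary 4.19 of \cite{CMV} prove this and more. For any $(u_n)_{n\geq1}$,
the strong limit points are those of $\supp\mu$ and at most one other. Moreover, a point
outside $\supp\mu$ that is approached by zeros of pairs of consecutive polynomials is a
limit point of $(w_n)_{n\geq1}$. These are the results that we prove again, in full. We do
not deal with the independent part of \cite{CMV} on the derived set of the support.

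The proof in \cite{CMV} shows that $(\varphi_n^*/\varphi_n)_{n\geq0}$ is a normal family
outside the convex hull of $\supp\mu$. For this it combines Khrushchev's results on Markoff
measures and Blaschke products \cite{Kh} with the theorems of Fej\'er and Montel. The
closest later work that we know is by Wong \cite[Theorem 5.1]{Wo}, who adapted a method of
Denisov and Simon \cite{DS} to obtain a quantitative proof for sequences with a common
zero. That proof uses the Christoffel--Darboux formula, two estimates involving the
reproducing kernel, and the theorem that a gap of the support contains at most one zero.
None of these tools is needed below, and no common zero is assumed.

Section 2 contains the easy half of the result: every point of the support attracts zeros.
Section 3 contains the new step, the inequality
\[
\delta(\zeta)\,\delta(\xi)\,|\xi-w_n|\leq4\,|\xi-\zeta|,
\qquad \zeta\in\Sigma_n, \quad \xi\in\Sigma_{n+1}.
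\]
In Section 4 the theorem follows by letting $\zeta$ and $\xi$ tend to the same point.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeros near the support of the measure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both assertions of the next proposition are known: see \cite{JNT} for the first, and
\cite[Theorem 8]{Go} and \cite[Theorem 4.4]{CMV} for the second. We include a proof to keep
the paper self-contained. The operator in it is the finite unitary truncation of
\cite[Section 2]{CMV}.

\begin{prop} \label{SUPP}
$\Sigma_n\subset\T$ for all $n\geq1$, and $\lim_nd(\lambda,\Sigma_n)=0$ for all
$\lambda\in\supp\mu$.
\end{prop}

\begin{proof}
Let $\PP_n\subset L^2_\mu$ be the space of polynomials of degree less than $n$, and let $V$
be multiplication by $z$ modulo $p_n$ on $\PP_n$. In the basis of monomials $V$ is the
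companion matrix of $p_n$, so its spectrum is $\Sigma_n$. For $f=h+c\varphi_{n-1}$, with
$h\in\PP_{n-1}$ and $c\in\C$,
\[
Vf=zf-cp_n=zh-cu_n\varphi_{n-1}^*.
\]
Here $zh\perp\varphi_{n-1}^*$, because $(\varphi_{n-1}^*,z^k)=(z^{n-1-k},\varphi_{n-1})=0$
for $1\leq k\leq n-1$. Hence $\|Vf\|^2=\|h\|^2+|c|^2=\|f\|^2$. Thus $V$ is unitary and
$\Sigma_n\subset\T$.

Let $\lambda\in\supp\mu$ and $n\geq2$. Since $(z+\lambda)^{n-1}=(V+\lambda)^{n-1}1$,
\[
\|(z+\lambda)^{n-1}\|^{1/(n-1)}\leq\|V+\lambda\|=\max_{\zeta\in\Sigma_n}|\zeta+\lambda|
=\sqrt{4-d(\lambda,\Sigma_n)^2}.
\]
The left-hand side is the norm of $z+\lambda$ in $L^{2n-2}_\mu$, which tends to
$\max_{z\in\supp\mu}|z+\lambda|=2$. Therefore $d(\lambda,\Sigma_n)\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeros of consecutive para-orthogonal polynomials}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

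The point $w_n$ has a simple meaning. If the factor $z$ in
$p_{n+1}=z\varphi_n+u_{n+1}\varphi_n^*$ is frozen at the value $w_n$, the result is $p_n$ up
to a constant. This is a way of rewriting a standard identity (see \cite[Remark 2.3]{CMV}).

\begin{lem} \label{FREEZE}
For $n\geq1$, $p_n$ is a non-zero multiple of $q_n:=w_n\varphi_n+u_{n+1}\varphi_n^*$.
\end{lem}

\begin{proof}
By (\ref{RR}) and (\ref{W}),
\[
\rho_np_n=(1-\overline a_nu_n)\varphi_n+(u_n-a_n)\varphi_n^*
=\frac{u_n-a_n}{u_{n+1}}\,q_n. \qedhere
\]
\end{proof}

We now freeze the same factor at a zero of $p_{n+1}$ and compare the two polynomials. The
device of dividing out a zero and testing the quotient against $\varphi_n$ is classical,
and is familiar from the usual proof of Fej\'er's convex hull theorem \cite{Fe}.

\begin{prop} \label{KEY}
If $n\geq1$, $\zeta\in\Sigma_n$ and $\xi\in\Sigma_{n+1}$, then
\begin{equation} \label{INEQ}
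\delta(\zeta)\,\delta(\xi)\,|\xi-w_n|\leq4\,|\xi-\zeta|.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\zeta,\xi\notin\supp\mu$. The polynomials
\[
q_n \qquad\text{and}\qquad q_n+(\xi-w_n)\varphi_n=\xi\varphi_n+u_{n+1}\varphi_n^*
\]
have degree at most $n$ and vanish at $\zeta$ and $\xi$ respectively. Their quotients by
$\zeta-z$ and $\xi-z$ are therefore orthogonal to $\varphi_n$:
\[
\int\frac{q_n\overline{\varphi_n}}{\zeta-z}\,d\mu=0, \qquad
\int\frac{q_n\overline{\varphi_n}+(\xi-w_n)|\varphi_n|^2}{\xi-z}\,d\mu=0.
\]
Subtracting,
\begin{equation} \label{ID}
(\xi-w_n)\int\frac{|\varphi_n|^2}{\xi-z}\,d\mu
=(\xi-\zeta)\int\frac{q_n\overline{\varphi_n}}{(\zeta-z)(\xi-z)}\,d\mu.
\end{equation}
Recall that $\int|\varphi_n|^2\,d\mu=1$. The integral on the left of (\ref{ID}) has modulus
at least $1/2$, since $\re\frac{\xi}{\xi-z}=\frac12$ for distinct $\xi,z\in\T$. The integral
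on the right has modulus at most $2/(\delta(\zeta)\delta(\xi))$, since
$|q_n|\leq2|\varphi_n|$ on $\T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strong and double limit points of the zeros}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the two notions of limit point considered in \cite{CMV}, and we write $\frL\{w_n\}$
for the set of subsequential limits of $(w_n)_{n\geq1}$.

\begin{defn}
A point $\lambda\in\C$ is a \emph{double limit point} of $(\Sigma_n)_{n\geq1}$ if there is
an infinite set $\cI\subset\N$ such that
\begin{equation} \label{DOUBLE}
\lim_{n\in\cI}d(\lambda,\Sigma_n)=\lim_{n\in\cI}d(\lambda,\Sigma_{n+1})=0.
\end{equation}
It is a \emph{strong limit point} if this holds with $\cI=\N$. The sets of double and strong
limit points are denoted by $\Dbl$ and $\Str$.
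\end{defn}

The following statement contains Theorems 4.17 and 4.18 of \cite{CMV}.

\begin{thm} \label{MAIN}
For any probability measure $\mu$ on $\T$ with infinite support and any sequence
$(u_n)_{n\geq1}$ in $\T$,
\begin{equation} \label{CHAIN}
\supp\mu\subset\Str\subset\Dbl\subset\supp\mu\cup\frL\{w_n\}.
\end{equation}
If there is a point $\lambda\in\Str\setminus\supp\mu$, then $\lim_nw_n=\lambda$ and
\[
\Str=\Dbl=\supp\mu\cup\{\lambda\}.
\]
In particular, at most one strong limit point lies outside $\supp\mu$.
\end{thm}

\begin{proof}
The first inclusion is Proposition \ref{SUPP} and the second is trivial. Suppose that
$\lambda\notin\supp\mu$ satisfies (\ref{DOUBLE}). Choose $\zeta_n\in\Sigma_n$ and
$\xi_n\in\Sigma_{n+1}$ tending to $\lambda$ along $\cI$. Then
$\delta(\zeta_n)\delta(\xi_n)\to\delta(\lambda)^2>0$ and $\xi_n-\zeta_n\to0$ along $\cI$, so
(\ref{INEQ}) gives $\lim_{n\in\cI}w_n=\lambda$. This proves the third inclusion.

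If $\lambda\in\Str\setminus\supp\mu$, we can take $\cI=\N$. Then $\lim_nw_n=\lambda$, and
the last set in (\ref{CHAIN}) is $\supp\mu\cup\{\lambda\}$, which is contained in $\Str$.
\end{proof}

Golinskii's conjecture follows at once. A common zero $w$ of $p_n$ and $p_{n+1}$ is a zero
of $p_{n+1}-q_n=(z-w_n)\varphi_n$. Also, $\varphi_n$ does not vanish on $\T$, where
(\ref{RR}) gives $\rho_n|\varphi_n|\geq(1-|a_n|)|\varphi_{n-1}|$. Hence, if all the $p_n$
vanish at $w$, then $w_n=w$ for all $n$ and $\Str=\Dbl=\supp\mu\cup\{w\}$.

The larger family in \cite[Corollary 4.19]{CMV} is handled, as in that paper, by checking
that $w_n$ is constant. Let $(\psi_n)_{n\geq0}$ be the second kind polynomials, generated
from $\psi_0=1$ by (\ref{RR}) with $-a_n$ in place of $a_n$.

\begin{cor} \label{FAMILY}
Given $w\in\T$ and $(c_1,c_2)\in\R^2\setminus\{(0,0)\}$, let
\[
r_n:=c_1\varphi_n+ic_2\psi_n, \qquad P_n:=r_n^*(w)\varphi_n-r_n(w)\varphi_n^*.
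\]
The zeros of $(P_n)_{n\geq1}$ satisfy
$\supp\mu\subset\Str\subset\Dbl\subset\supp\mu\cup\{w\}$. Consequently,
$\Str=\Dbl=\supp\mu$ if $w\in\supp\mu$. If $c_2=0$, every $P_n$ vanishes at $w$ and
$\Str=\Dbl=\supp\mu\cup\{w\}$.
\end{cor}

\begin{proof}
Since $(i\psi_n)^*=-i\psi_n^*$, the polynomials $r_n$ satisfy (\ref{RR}). As $r_0\neq0$ and
$\rho_n|r_n(w)|\geq(1-|a_n|)|r_{n-1}(w)|$, no $r_n(w)$ is zero, and we can set
$u_{n+1}:=-wr_n(w)/r_n^*(w)\in\T$ for $n\geq0$. Applying (\ref{RR}) to $\varphi_{n+1}$ and
$r_{n+1}$ we find
\[
P_{n+1}=r_n^*(w)z\varphi_n-wr_n(w)\varphi_n^*=r_n^*(w)\,p_{n+1}, \qquad n\geq0.
\]
So, for $n\geq1$, $P_n$ is a non-zero multiple of $p_n$, and hence of $q_n$. On the other
hand, $wP_n=r_n^*(w)(w\varphi_n+u_{n+1}\varphi_n^*)$ by definition. The polynomials
$\varphi_n$ and $\varphi_n^*$ are linearly independent because $|a_n|<1$. Thus $w_n=w$ for
all $n\geq1$, and Theorem \ref{MAIN} applies.
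\end{proof}

This completes the proof of the results announced in the introduction. We close with two
observations on the inequality (\ref{INEQ}).

\begin{rem}
Let $\lambda\in\T$, and suppose that $\zeta\in\Sigma_n$ and $\xi\in\Sigma_{n+1}$ are within
distance $r$ of $\lambda$. The right-hand side of (\ref{INEQ}) is at most $8r$. If we
replace $\zeta$ and $\xi$ by $\lambda$ on the left, each of the three factors stays in
$[0,2]$ and changes by at most $r$, so the product changes by at most $12r$. Therefore
\[
\max\{d(\lambda,\Sigma_n),d(\lambda,\Sigma_{n+1})\}
\geq\frac{\delta(\lambda)^2\,|\lambda-w_n|}{20}.
\]
This is a bound of the kind given by Wong \cite[Theorem 5.1]{Wo} for sequences with a
common zero. The constants are different, but it holds for all sequences $(u_n)_{n\geq1}$.
\end{rem}

\begin{ex} The constant $4$ in (\ref{INEQ}) cannot be lowered.

\smallskip

\noindent Let $\mu$ be the normalized arc length on
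$\{e^{i\theta}:\epsilon\leq|\theta|\leq\epsilon+\epsilon^2\}$, with $\epsilon>0$ small. Then
$t:=\int z\,d\mu$ is real and $g:=\varphi_1^*/\varphi_1=(1-tz)/(z-t)$. Given distinct
$\zeta,\xi\in\T$, the choice $u_1=-\zeta$, $u_2=-\xi/g(\xi)$ makes $\zeta\in\Sigma_1$ and
$\xi\in\Sigma_2$. By Lemma \ref{FREEZE}, $w_1=-u_2g(\zeta)$, so
$|\xi-w_1|=|g(\xi)-g(\zeta)|$. As $\zeta,\xi\to1$,
\[
\frac{\delta(\zeta)\,\delta(\xi)\,|\xi-w_1|}{|\xi-\zeta|}\;\longrightarrow\;
\delta(1)^2\,|g'(1)|=\delta(1)^2\,\frac{1+t}{1-t}.
\]
This tends to $4$ as $\epsilon\to0$, because $\delta(1)\sim\epsilon$ and
$1-t\sim\epsilon^2/2$.
\end{ex}

\begin{thebibliography}{9}

\bibitem{CMV}
M.J. Cantero, L. Moral, L. Vel\'azquez,
Measures on the unit circle and unitary truncations of unitary operators,
J. Approx. Theory 139 (2006) 430--468. Results are numbered as in arXiv:math/0504580.

\bibitem{DS}
S.A. Denisov, B. Simon,
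Zeros of orthogonal polynomials on the real line,
J. Approx. Theory 121 (2003) 357--364; arXiv:math/0209329.

\bibitem{Fe}
L. Fej\'er,
\"Uber die Lage der Nullstellen von Polynomen, die aus Minimumforderungen gewisser Art
entspringen, Math. Ann. 85 (1922) 41--48.

\bibitem{Go}
L. Golinskii,
Quadrature formula and zeros of para-orthogonal polynomials on the unit circle,
Acta Math. Hungar. 96 (2002) 169--186.

\bibitem{JNT}
W.B. Jones, O. Nj\aa stad, W.J. Thron,
Moment theory, orthogonal polynomials, quadrature, and continued fractions associated with
the unit circle, Bull. London Math. Soc. 21 (1989) 113--152.

\bibitem{Kh}
S.V. Khrushchev,
Classification theorems for general orthogonal polynomials on the unit circle,
J. Approx. Theory 116 (2002) 268--342.

\bibitem{Sz}
G. Szeg\H o,
Orthogonal Polynomials, 4th ed., AMS Colloq. Publ. 23, AMS, Providence, RI, 1975.

\bibitem{Wo}
M.-W.L. Wong,
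First and second kind paraorthogonal polynomials and their zeros,
J. Approx. Theory 146 (2007) 282--293; arXiv:math/0703242.

\end{thebibliography}

\end{document}
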